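# The Nazarov–Treil–Volberg Bellman function for non-symmetric martingale transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos and Osękowski computed the Nazarov–Treil–Volberg Bellman function, which governs martingale transforms with multipliers in $[-1,1]$. We treat an arbitrary interval $[a,b]$. We determine the sharp constant, find the exact Bellman function for real data, and give an explicit Bellman function with the same constant in every Hilbert space. The constant was previously known only for $a=-b$ (Burkholder) and, in the real case, for $ab=0$ (Choi). As applications we evaluate the $L^p$ norms of all real second-order Riesz transforms, and of the Beurling–Ahlfors transform plus any multiple of the identity.

## 1. Introduction and results

### The problem

Let $\mathcal H\ne\{0\}$ be a real Hilbert space, $1<p<\infty$, $q=p/(p-1)$, $p^*=\max(p,q)$, and
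$$\mathcal D=\{(\zeta,\eta,Z,H)\in\mathcal H^2\times\mathbb R^2:\ Z\ge|\zeta|^p,\ H\ge|\eta|^q\}.$$
For $c\in\mathbb R$ and $K>0$, consider the following conditions on $B:\mathcal D\to\mathbb R$.

**(I$_c$)** $\ c\langle\zeta,\eta\rangle\le B(\zeta,\eta,Z,H)\le KZ^{1/p}H^{1/q}$.

**(II)** For all $w_\pm=(\zeta_\pm,\eta_\pm,Z_\pm,H_\pm)\in\mathcal D$,
$$B\Big(\frac{w_++w_-}2\Big)-\frac{B(w_+)+B(w_-)}2\ge\Big|\frac{\zeta_+-\zeta_-}2\Big|\,\Big|\frac{\eta_+-\eta_-}2\Big|.$$

The associated Bellman function is
$$\mathbb B_{p,c}(\zeta,\eta,Z,H)=\sup\Big\{\frac14\sum_J|J|\,|\varphi_{J_+}-\varphi_{J_-}|\,|\psi_{J_+}-\psi_{J_-}|+c\int_0^1\langle\varphi,\psi\rangle\Big\}.\tag{1}$$
Here $J$ runs over the dyadic subintervals of $[0,1)$, $J_\pm$ are its halves, and $\varphi_J$ is the average of $\varphi$ over $J$. The supremum is over dyadic step functions with $\int\varphi=\zeta$, $\int\psi=\eta$, $\int|\varphi|^p\le Z$ and $\int|\psi|^q\le H$.

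As usual, $\mathbb B_{p,c}$ is the least function satisfying (II) and the lower bound in (I$_c$). It has these two properties by concatenating test functions and by testing with constants. Iterating (II) shows that it lies below any other such function.

### Previous results

The case $c=0$, $K=p^*-1$ is the problem of Nazarov, Treil and Volberg [11, 12], which is dual to Burkholder's inequality [7]. The main theorem of Bañuelos and Osękowski [4] computes $\mathbb B_{p,0}$. Later, a sharp two-variable dual function for $c=0$ was found in [2], and one for orthogonal martingales in [5].

The parameter $c$ corresponds to multipliers in $[c-1,c+1]$. Following [3], let $C_{p,a,b}$ be the best constant in
$$\Big\|\sum v_k\,df_k\Big\|_p\le C\Big\|\sum df_k\Big\|_p$$
for real martingales $f$ and predictable $v_k\in[a,b]$. Burkholder found $C_{p,-1,1}=p^*-1$, and Choi [9] characterized $C_{p,0,1}$. For other intervals, the best information I know of is
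$$\max(p^*-1,\,1+|c|)\le C_{p,c-1,c+1}\le p^*-1+|c|;$$
see [3]. Yaroslavtsev [13] records as open whether Choi's description extends to general sets of multipliers. A different, rotation-invariant perturbation of Burkholder's inequality is solved in [10].

### The sharp constant

For $0<\theta<1$ define the rank-one projection
$$P_\theta=pq\begin{pmatrix}\theta-\frac1p\\[2pt] \theta^{1/q}(1-\theta)^{1/p}\end{pmatrix}\begin{pmatrix}\theta-\frac1q&\ \ \theta^{1/p}(1-\theta)^{1/q}\end{pmatrix}.$$
Using the operator norm on $(\mathbb R^2,\|\cdot\|_p)$, put
$$K_{p,c}=\sup_{0<\theta<1}\big\|(c-1)I+2P_\theta\big\|_{p\to p}.\tag{2}$$

**Theorem 1.** Let $1<p<\infty$ and $c\in\mathbb R$, and let $\mathcal H$ be arbitrary.

(a) A function satisfying (I$_c$) and (II) exists if and only if $K\ge K_{p,c}$.

(b) For $\mathcal H$-valued martingales $f\in L^p$ and $h\in L^q$ on any filtration,
$$\mathbb E\sum_{k=0}^n|df_k||dh_k|+c\,\mathbb E\langle f_n,h_n\rangle\le K_{p,c}\|f_n\|_p\|h_n\|_q.$$
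Consequently $\|g_n+cf_n\|_p\le K_{p,c}\|f_n\|_p$ for every martingale $g$ with $|dg_k|\le|df_k|$ for all $k\ge0$.

(c) For $a<b$ we have $C_{p,a,b}=\frac{b-a}2K_{p,(a+b)/(b-a)}$. In particular, (b) is sharp.

For example, Choi's constant equals
$$pq\sup_{0<\theta<1}\Big(|\theta-\tfrac1p|^p+\theta^{p-1}(1-\theta)\Big)^{1/p}\Big(|\theta-\tfrac1q|^q+\theta^{q-1}(1-\theta)\Big)^{1/q}.$$

### The Bellman function

By (1),
$$\mathbb B_{p,c}(\zeta,\eta,Z,H)=\mathbb B_{q,c}(\eta,\zeta,H,Z)=\mathbb B_{p,-c}(\zeta,-\eta,Z,H).\tag{3}$$
Cauchy–Schwarz, with equality for a single Haar function, gives
$$\mathbb B_{2,c}=c\langle\zeta,\eta\rangle+(1+|c|)\sqrt{(Z-|\zeta|^2)(H-|\eta|^2)}.\tag{4}$$
So we assume **$p>2$ and $c\ge0$** unless stated otherwise.

For $(x,y)\in\mathcal H^2$ write $f=(x-y)/2$ and $g=(x+y)/2$, and set
$$V_C(x,y)=|g+cf|^p-C^p|f|^p.$$
Let $\mathbf u(F,G)=(|G|-(p-1)|F|)(|F|+|G|)^{p-1}$ be Burkholder's function. For $\lambda,\mu>0$ put
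$$u_{\lambda,\mu}(x,y)=\mathbf u\Big(\frac{\lambda x-\mu y}2,\frac{\lambda x+\mu y}2\Big).$$

Now let $\mathcal H=\mathbb R$ and $C>c+1$. Define
$$\rho=\Big(\frac{C^p}{(c+1)^2}\Big)^{1/(p-2)},\qquad n_-=\frac{\rho+c-1}{\rho+c+1},\qquad n_+=\frac{\rho-c+1}{\rho-c-1}.$$
As shown in Section 2, the least concave majorant of $v(s)=V_C(s,1)$ differs from $v$ on a single interval $(s_1,s_2)$. There it equals a double tangent line $\ell$. We define a function $U_C$ on $\mathbb R^2$ in two situations.

**(T)** Suppose $2s_2\ell'\ge p\,\ell(s_2)$. Put $\Sigma=\{s_1<x/y<s_2\}$. Let $U_C=|y|^p\ell(x/y)$ on $\Sigma$, and $U_C=V_C$ elsewhere.

**(S)** Write
$$z_0=\Big(\frac1\lambda,\frac1\mu\Big),\qquad L_\alpha=\Big(\frac{1-1/\alpha}\lambda,\frac1\mu\Big),\qquad D_\beta=\Big(\frac1\lambda,\frac{1-1/\beta}\mu\Big).$$
Suppose that $\lambda,\mu>0$ and $\alpha,\beta>\frac12$ solve the system
$$\nabla V_C(L_\alpha)=\frac p2\Big(\lambda,\ \mu\big(1-\tfrac{p-1}\alpha\big)\Big),\qquad \nabla V_C(D_\beta)=\frac p2\Big(\lambda\big(1-\tfrac{p-1}\beta\big),\ \mu\Big),$$
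$$\alpha+\beta\ge p,\qquad \tfrac\mu\lambda\big(1-\tfrac1\alpha\big)<n_-,\qquad \tfrac\lambda\mu\big(1-\tfrac1\beta\big)<1/n_+.$$
Let $\Sigma$ be the open double cone that contains $z_0$ and is bounded by the lines $\mathbb RL_\alpha$ and $\mathbb RD_\beta$. Let $U_C=u_{\lambda,\mu}$ on $\Sigma$, and $U_C=V_C$ elsewhere.

**Theorem 2.** Let $p>2$, $c\ge0$ and $K=K_{p,c}$. Then $K>c+1$, and the following hold.

(a) For each $C\ge K$, either (T) holds or (S) has a solution, but not both. The solution of (S) is unique when it exists. For $C=K$ it exists and satisfies $\alpha+\beta=p$.

(b) If $\mathcal H=\mathbb R$, $Z>|\zeta|^p$ and $H>|\eta|^q$, then
$$\mathbb B_{p,c}(\zeta,\eta,Z,H)=\inf_{C\ge K,\ g\in\mathcal H}\Big\{H^{1/q}\big(U_C(g+\zeta,g-\zeta)+C^pZ\big)^{1/p}-\langle g,\eta\rangle\Big\}.\tag{5}$$
If $c=0$, then $U_C$ depends only on $|f|$ and $|g|$, and (5) holds in every $\mathcal H$.

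(c) Let $(\lambda,\mu)$ come from the solution of (S) for $C=K$. In every $\mathcal H$, the function
$$\mathcal B(\zeta,\eta,Z,H)=\inf_{g\in\mathcal H}\Big\{H^{1/q}\big(u_{\lambda,\mu}(g+\zeta,g-\zeta)+K^pZ\big)^{1/p}-\langle g,\eta\rangle\Big\}$$
satisfies (II) and
$$c\langle\zeta,\eta\rangle\le\mathcal B\le KZ^{1/p}H^{1/q}-|\zeta||\eta|.\tag{6}$$

On the boundary of $\mathcal D$ one of the test functions is constant, so $\mathbb B_{p,c}=c\langle\zeta,\eta\rangle$ there.

The case $c=0$ of (5) is the function computed in [4]. When $c\ne0$ and $\dim\mathcal H\ge2$, the function in (c) has the optimal constant, but I do not claim that it is pointwise minimal.

The proof has two main steps. We first optimize over the two-parameter family $u_{\lambda,\mu}$ of majorants of $V_C$, and the optimality conditions produce the extremal configuration. A convexity argument in the Gram matrix then shows that majorization on $\mathbb R^2$ implies majorization on $\mathcal H^2$.

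## 2. Preliminaries

Call a direction $(\dot x,\dot y)$ *admissible* if $\langle\dot x,\dot y\rangle\le0$, or equivalently $|\dot g|\le|\dot f|$. Burkholder [8] proved that $t\mapsto\mathbf u(F+th,G+tk)$ is concave whenever $|k|\le|h|$, in any Hilbert space. Hence **every $u_{\lambda,\mu}$ is concave in admissible directions**.

In Sections 2–4 we take $\mathcal H=\mathbb R$. *Biconcave* means finite and concave in each of $x$ and $y$ separately. We abbreviate $V=V_C$, $u=u_{\lambda,\mu}$ and $U=U_C$.

**The function $u$.** In the coordinates $X=\lambda x$, $Y=\mu y$, the function $u$ is even and symmetric, and
$$u=Y^{p-1}\Big(\frac p2X-\frac{p-2}2Y\Big)\qquad\text{for }|X|\le Y.\tag{7}$$
It is $C^1$ off the line $X+Y=0$, and it has a concave corner at the nonzero points of that line. By Bernoulli's inequality,
$$u\le(XY)^{p/2}\qquad\text{for }X,Y>0.\tag{8}$$

Consider the broken line
$$\Gamma=\{L_\alpha:\alpha\ge\tfrac12\}\cup\{z_0\}\cup\{D_\beta:\beta\ge\tfrac12\}.$$
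It meets each line through the origin once, except that its two endpoints are antipodal. On each of its two segments $u$ is affine:
$$u(z_0)=1,\qquad \alpha u(L_\alpha)=\alpha-\tfrac p2,\qquad \beta u(D_\beta)=\beta-\tfrac p2.\tag{9}$$
The equations in (S) say that $\nabla V=\nabla u$ at $L_\alpha$ and $D_\beta$. By Euler's identity, $V=u$ at these points as well.

**The function $V$.** Its second derivative in a given direction is
$$p(p-1)\Big(|g+cf|^{p-2}(\dot g+c\dot f)^2-C^p|f|^{p-2}\dot f^2\Big).\tag{10}$$
Let $C>c+1$. Then $\rho>c+1$ and $0<n_-<1<n_+<\infty$. Put
$$N=\{(x,y)\ne0:\ |g+cf|\ge\rho|f|\}=\{n_-\le x/y\le n_+\}.$$
Outside $N\cup\{0\}$, expression (10) is negative for every nonzero admissible direction. In the interior of $N$ we have $V_{xx}>0$.

Thus $v=V(\cdot,1)$ is strictly convex on $[n_-,n_+]$ and strictly concave on each side of this interval. Also $v(s)/|s|\to-\infty$ as $|s|\to\infty$. This gives the double tangent $\ell$, with $s_1<n_-<n_+<s_2$.

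On the line $y=1$ we have $v=|1+(c+1)f|^p-C^p|f|^p$, whose derivative is positive for $f\le0$. Hence $\ell'=v'(s_1)>0$.

The last two inequalities in (S) say that $N\subset\Sigma$.

**A necessary condition.** If $V$ has a biconcave majorant, then the infimum of all such majorants is again one. This least majorant is even and $p$-homogeneous, because $V$ is.

The next lemma is an infinitesimal form of the staircase examples in [7, 6].

**Lemma 3.** If $W$ is biconcave and $p$-homogeneous, then for all $x,y\in\mathbb R$ and $\alpha,\beta>0$,
$$\alpha W\big((1-\tfrac1\alpha)x,y\big)+\beta W\big(x,(1-\tfrac1\beta)y\big)\le(\alpha+\beta-p)W(x,y).$$

*Proof.* Biconcave functions are locally Lipschitz, so it suffices to consider points of differentiability. At such a point the left side is at most $\alpha W-xW_x+\beta W-yW_y$. Now apply Euler's identity. ∎

## 3. The least biconcave majorant

**Proposition 4.** Let $C>c+1$. Suppose that (T) holds, or that a solution of (S) is given. Then $U$ is concave in admissible directions and is the least biconcave majorant of $V$. Moreover, the two cases exclude each other, and (S) has at most one solution.

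*Proof.* In both cases $U$ is $C^1$ and $N\subset\Sigma$. So concavity can be checked piece by piece, and outside $\Sigma$ it follows from (10).

*Case (T).* On $\Sigma$, with $s=x/y$,
$$U_{xx}=0,\qquad U_{xy}=(p-1)|y|^{p-2}\ell'>0,\qquad U_{yy}=(p-1)|y|^{p-2}\big(p\ell(s)-2s\ell'\big).$$
The last bracket is strictly increasing in $s$ and nonpositive at $s_2$. So $U_{yy}<0$ on $\Sigma$, and $U$ is concave in admissible directions. On each horizontal line $U$ is the least concave majorant of $V$. Hence it is the least biconcave majorant.

*Case (S): majorization.* Concavity on $\Sigma$ follows from that of $u$. Put $e=u-V$, and let $\Gamma'$ be the part of $\Gamma$ from $L_\alpha$ to $D_\beta$.

The set $\Gamma'\setminus N$ consists of two arcs, starting at $L_\alpha$ and at $D_\beta$. The function $e$ is convex on each straight piece of these arcs, and it vanishes to first order at their starting points. So $e\ge0$ on the first straight piece of each arc.

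One arc may continue around the corner $z_0$. Suppose it is the arc from $D_\beta$; the other case is symmetric. Convexity gives $e_Y(z_0)\ge\beta e(z_0)\ge0$. By Euler's identity,
$$e_X(z_0)\le(p-\beta)e(z_0)\le\alpha e(z_0).$$
The remaining points of the arc are of the form $L_{\alpha'}$ with $\alpha'>\alpha$. At these points,
$$e(L_{\alpha'})\ge e(z_0)-e_X(z_0)/\alpha'\ge0.$$

Thus $U\ge V$ outside $N$. On $[n_-,n_+]$, the function $U(s,1)-v(s)$ is concave and nonnegative at both endpoints. So $U\ge V$ everywhere.

*Case (S): minimality.* Let $W\le U$ be the least biconcave majorant. By Lemma 3, the tangency conditions and (9), as $\varepsilon\downarrow0$,
$$(\alpha+\beta+\varepsilon-p)W(z_0)\ge(\alpha+\varepsilon)V(L_{\alpha+\varepsilon})+\beta V(D_\beta)=\alpha+\beta+\varepsilon-p+o(\varepsilon).$$
Since $\alpha+\beta\ge p$, this gives $W(z_0)\ge1=u(z_0)$. By concavity, $W\ge u$ on both segments of $\Gamma'$. Hence $W=U$.

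*Uniqueness.* The function $U$ is now determined by $V$. In case (T) we have $U_{yy}<0$ almost everywhere. In case (S), (7) and (10) show that:

- the interior of $\{U_{xx}=0\}$ is the double cone over the open segment $(L_\alpha,z_0)$;
- the interior of $\{U_{yy}=0\}$ is the double cone over the open segment $(z_0,D_\beta)$.

So the two cases are exclusive. These cones and the equation $U(z_0)=1$ determine $\lambda,\mu,\alpha,\beta$. ∎

## 4. Existence and the value of the constant

For $C\ge0$ let
$$\Lambda_C=\{(\lambda,\mu)\in(0,\infty)^2:\ u_{\lambda,\mu}\ge V_C\text{ on }\mathbb R^2\}.$$
Testing at $(1,0)$, $(0,1)$ and $(1,1)$, and using (8), we see that every $(\lambda,\mu)\in\Lambda_C$ satisfies
$$\tfrac{p-2}2(2\lambda)^p\le C^p-(c+1)^p,\qquad \tfrac{p-2}2(2\mu)^p\le C^p-|c-1|^p,\qquad \lambda\mu\ge1.$$
So the sets $\Lambda_C$ are compact, and they increase with $C$.

On the line $f=0$, away from the origin, we have $u_{2,2}>|g+cf|^p$. By homogeneity and compactness, $(2,2)\in\Lambda_C$ for large $C$. Hence there is a least $C_*$ with $\Lambda_{C_*}\ne\emptyset$, and $C_*>c+1$.

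**Proposition 5.** If $C\ge C_*$, then (T) holds or (S) has a solution. If $C=C_*$, then (S) has a solution with $\alpha+\beta=p$ and $(\lambda,\mu)\in\Lambda_{C_*}$.

*Proof.* Choose $(\lambda,\mu)\in\Lambda_C$ minimizing $\lambda\mu$, and put $e=u-V\ge0$. Call $z\in\Gamma$ a *contact* if $e(z)=0$.

The endpoints of $\Gamma$ are not contacts, since $u$ has a concave corner there and $V$ is differentiable. So $\nabla e=0$ at every contact. On the horizontal line through a contact, $V$ lies below its tangent, because $u$ is concave on that line. Therefore no contact lies in $N$.

*Step 1: variations.* For real $\sigma,\tau$ put
$$\lambda_\varepsilon=\lambda\exp\Big(\varepsilon\sigma+\frac{2\varepsilon\tau}{p-2}\Big),\qquad \mu_\varepsilon=\mu\exp\Big(\varepsilon\sigma-\frac{2\varepsilon\tau}{p-2}\Big).$$
Keep $\Gamma$ fixed. By (7), the derivative of $u_{\lambda_\varepsilon,\mu_\varepsilon}$ at $\varepsilon=0$ equals
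$$\frac p\alpha\Big(\sigma\big(\alpha-\tfrac p2\big)+\tau\Big)\ \text{ at }L_\alpha,\qquad p\sigma\ \text{ at }z_0,\qquad \frac p\beta\Big(\sigma\big(\beta-\tfrac p2\big)-\tau\Big)\ \text{ at }D_\beta.$$
Call $(\sigma,\tau)$ *improving* if this derivative is positive at every contact. In that case compactness gives $u_{\lambda_\varepsilon,\mu_\varepsilon}>V$ on $\Gamma$ for small $\varepsilon>0$. Then $(\lambda_\varepsilon,\mu_\varepsilon)\in\Lambda_{C'}$ for some $C'<C$.

Consequently there is no improving pair with $\sigma<0$. If $C=C_*$, there is no improving pair at all.

*Step 2: suppose $z_0$ is not a contact.* Let $\alpha$ and $\beta$ be the largest parameters of contacts on the horizontal and vertical segments of $\Gamma$. Use the value $-\infty$ if a segment has no contact.

If $\alpha+\beta<p$, choose $\tau$ with $\alpha-\frac p2<\tau<\frac p2-\beta$. Then $(-1,\tau)$ is improving, which is impossible. So both contacts exist and $\alpha+\beta\ge p$.

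Suppose that the arc $\Gamma'$ from $L_\alpha$ to $D_\beta$ misses $N$. Then $e$ is strictly convex on both segments of $\Gamma'$ and vanishes at the ends of $\Gamma'$. Hence
$$pe(z_0)=e_X(z_0)+e_Y(z_0)>(\alpha+\beta)e(z_0)\ge pe(z_0),$$
a contradiction.

The set $N\cap\Gamma$ is connected and contains neither end of $\Gamma'$, so it lies inside $\Gamma'$. Thus $(\lambda,\mu,\alpha,\beta)$ solves (S).

On the two remaining pieces of $\Gamma$, the function $e$ is strictly convex. So $L_\alpha$ and $D_\beta$ are the only contacts. If $\alpha+\beta>p$, then $(1,\frac{\beta-\alpha}2)$ is improving. Hence $\alpha+\beta=p$ when $C=C_*$.

*Step 3: suppose $z_0$ is a contact.* At $z_0$ we have $xV_x=yV_y$. Euler's identities for $V_x$ and $V_y$ then give
$$x^2V_{xx}-y^2V_{yy}=(p-1)(xV_x-yV_y)=0.$$
Since $c\ge0$ and $z_0\notin N$, (10) gives $V_{yy}\le V_{xx}<0$ at $z_0$. So the ratio $s_0=x/y=\mu/\lambda$ is at least $1$, and therefore $s_0>n_+$.

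The function $v$ lies below its tangent at $s_0$, so $s_0\ge s_2$. Using (7), (8) and $\lambda s_2\le\mu$, we obtain
$$\ell'=v'(s_2)\ge v'(s_0)=\tfrac p2\lambda\mu^{p-1},\qquad \ell(s_2)=v(s_2)\le(\lambda\mu s_2)^{p/2}\le\lambda\mu^{p-1}s_2.$$
Thus (T) holds.

The vertical segment of $\Gamma$ misses $N$, so by strict convexity its only contact is $z_0$. Therefore $(1,p/2)$ is improving. So this case cannot occur when $C=C_*$. ∎

**Proposition 6.** We have $C_*=K_{p,c}$. If $0\le C<C_*$, then $V_C$ has no biconcave majorant.

*Proof.* For $0<\theta<1$ put $s=1-\frac1{p\theta}$ and $t=1-\frac1{p(1-\theta)}$, and define
$$R_C(\theta,x,y)=\theta V_C(sx,y)+(1-\theta)V_C(x,ty).$$
If $V_C$ has a biconcave majorant, apply Lemma 3 to the least one, with $\alpha=p\theta$ and $\beta=p(1-\theta)$. This gives $R_C\le0$. In particular $R_{C_*}\le0$.

For the solution of (S) at $C=C_*$, (9) gives $R_{C_*}(\alpha/p,z_0)=0$. Since $L_\alpha\notin N$, we have $f\ne0$ at $L_\alpha$. Hence $R_C(\alpha/p,z_0)>0$ for $C<C_*$. This proves the second assertion. It also shows that $C_*$ is the least $C$ for which $R_C\le0$ everywhere.

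Let $(f_1,g_1)$ and $(f_2,g_2)$ be the values of $(f,g)$ at $(sx,y)$ and $(x,ty)$. Put
$$\xi=\big(\theta^{1/p}f_1,\ (1-\theta)^{1/p}f_2\big).$$
We have
$$2(f_2-tf_1)=(1-st)x,\qquad 1-st=\frac1{pq\,\theta(1-\theta)}.$$
So $(x,y)\mapsto\xi$ is bijective, and
$$x=2pq\,\theta^{1/q}\Big(\big(\theta-\tfrac1q\big)\xi_1+\theta^{1/p}(1-\theta)^{1/q}\xi_2\Big).$$
Also $g_1+cf_1=(c-1)f_1+sx$ and $g_2+cf_2=(c-1)f_2+x$. Substituting,
$$R_C=\big\|((c-1)I+2P_\theta)\xi\big\|_p^p-C^p\|\xi\|_p^p.\tag{11}$$
Hence $C_*=K_{p,c}$. ∎

Propositions 4–6 prove that $K_{p,c}>c+1$, and they prove Theorem 2(a).

Identity (11) holds for all $p>1$ and all real $c$. Exchanging $(x,\theta)$ with $(y,1-\theta)$ changes the sign of $f$ and preserves $g$. Exchanging $p$ with $q$ transposes $P_\theta$. For $p=2$, the projection $P_\theta$ is orthogonal. Therefore
$$K_{p,-c}=K_{p,c}=K_{q,c},\qquad K_{2,c}=1+|c|.\tag{12}$$

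## 5. From the line to Hilbert space

For $c\ne0$, the function $V_C$ depends on the angle between $f$ and $g$. So the passage to Hilbert space needs an argument.

**Proposition 7.** If $V_C\le u_{\lambda,\mu}$ on $\mathbb R^2$, then the same inequality holds on $\mathcal H^2$.

*Proof.* Fix $z\in\mathcal H^2$. Given a basis $(\phi,\psi)$ of the real linear forms in $(x,y)$, define $z_\pm\in\mathbb R^2$ by
$$\phi(z_\pm)=|\phi(z)|,\qquad \psi(z_\pm)=\pm|\psi(z)|.$$
Choose $\omega\in[0,1]$ with $\langle\phi(z),\psi(z)\rangle=(2\omega-1)|\phi(z)||\psi(z)|$. Then every real linear form $m$ satisfies
$$|m(z)|^2=\omega\,m(z_+)^2+(1-\omega)\,m(z_-)^2.\tag{13}$$
Write $F=(\lambda x-\mu y)/2$ and $G=(\lambda x+\mu y)/2$. If $V(z)\le0<u(z)$, there is nothing to prove. Two cases remain.

*Case 1: $u(z)=-\nu\le0$.* Use the basis $(F,G)$. Then $V(z_\pm)\le u(z_\pm)=-\nu$. In the variables $P=|g+cf|^2$ and $Q=|f|^2$, the inequality $V\le-\nu$ reads
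$$(P^{p/2}+\nu)^{2/p}\le C^2Q.$$
This defines a convex set, because $p>2$. By (13), $V(z)\le-\nu$.

*Case 2: $V(z)=\nu>0$.* Use the basis $(g+cf,f)$. Then $u(z_\pm)\ge V(z_\pm)=\nu$. By (13), it suffices to show that $\{\mathbf u\ge\nu\}$ is convex in the variables $(|F|^2,|G|^2)$.

This set is $\{|G|\ge h(|F|)\}$, where $h(r)>(p-1)r$ solves $\mathbf u(r,h(r))=\nu$. For scalars $r,h>0$,
$$\mathbf u_r=-p(p-1)r(r+h)^{p-2},\qquad \mathbf u_h=p\big(h-(p-2)r\big)(r+h)^{p-2}.\tag{14}$$
Consequently
$$\frac{d(h^2)}{d(r^2)}=\frac{p-1}{1-(p-2)r/h}.$$
We have $\mathbf u(1,h/r)=\nu r^{-p}$, and $\mathbf u(1,\cdot)$ increases on $(p-1,\infty)$. So $r/h$ increases with $r$. Thus $h^2$ is a convex function of $r^2$, as required. ∎

## 6. Duality and proofs of the theorems

The construction in the next lemma adapts the Hölder argument of [4].

**Lemma 8.** Let $U:\mathcal H^2\to\mathbb R$ be even and concave in admissible directions, with $U(0)=0$ and $U\ge V_C$. Then
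$$B_U=\inf_{g\in\mathcal H}\Big\{H^{1/q}\big(U(g+\zeta,g-\zeta)+C^pZ\big)^{1/p}-\langle g,\eta\rangle\Big\}$$
satisfies (II) and $c\langle\zeta,\eta\rangle\le B_U\le CZ^{1/p}H^{1/q}-|\zeta||\eta|$.

*Proof.* Put $M=U(g+\zeta,g-\zeta)+C^pZ$. Then $M\ge|g+c\zeta|^p$, which gives the lower bound.

For the upper bound, choose $g$ with $|g|=|\zeta|$ and $\langle g,\eta\rangle=|\zeta||\eta|$. On the line through $0$ and $(g+\zeta,g-\zeta)$, the function $U$ is even and concave, so it is nonpositive. Thus $M\le C^pZ$.

For (II), let $w$ be the midpoint of $w_\pm$, and let $\Delta\zeta,\Delta\eta$ be the half-differences. Choose $k$ with $|k|=|\Delta\zeta|$ and $\langle k,\Delta\eta\rangle=|\Delta\zeta||\Delta\eta|$. Given $g$, put $g_\pm=g\pm k$. The corresponding values of $M$ satisfy $M\ge(M_++M_-)/2$.

The function $H^{1/q}M^{1/p}$ is concave and nondecreasing in $(H,M)$. Therefore
$$H^{1/q}M^{1/p}-\langle g,\eta\rangle\ge\frac12\sum_\pm\Big(H_\pm^{1/q}M_\pm^{1/p}-\langle g_\pm,\eta_\pm\rangle\Big)+|\Delta\zeta||\Delta\eta|.$$
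Taking the infimum over $g$ gives (II). ∎

Propositions 5–7 and Lemma 8 prove Theorem 2(c).

**Lemma 9.** Let $\mathcal H=\mathbb R$, and let $B\ge c\zeta\eta$ satisfy (II). Then in the interior of $\mathcal D$, $B$ is at least the right side of (5). If also $B\le KZ^{1/p}H^{1/q}$ for some $K>0$, then $K\ge K_{p,c}$.

*Proof.* For $t>0$ and $C\ge0$ define
$$W(x,y)=\sup\Big\{pt\big[B(f,\eta,Z,H)+g\eta\big]-(p-1)t^qH-C^pZ\Big\},$$
where the supremum is over all $(\eta,Z,H)$ with $(f,\eta,Z,H)\in\mathcal D$. Taking $Z=|f|^p$ and $H=|\eta|^q$, and maximizing in $\eta$, gives $W\ge V_C$.

By (II), the expression $B+g\eta$ is midpoint concave along every segment on which $|\Delta g|\le|\Delta f|$. So $W$ is midpoint concave on horizontal and vertical lines.

Suppose $W$ is finite at one point $z$. For horizontal or vertical $d$ we have $W(z+d)\le2W(z)-V_C(z-d)$. Applying this repeatedly shows that $W$ is finite everywhere and locally bounded on horizontal and vertical lines. Hence it is biconcave. By Propositions 4–6,
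$$W\text{ finite at some point}\quad\Longrightarrow\quad C\ge K_{p,c}\ \text{ and }\ W\ge U_C.\tag{15}$$

If $B\le KZ^{1/p}H^{1/q}$, take $t=1$ and $C=K$. Young's inequality gives $W(0,0)\le0$, so $K\ge K_{p,c}$.

Now fix an interior point $(\zeta,\eta,Z,H)$. The function $B(\zeta,\cdot)$ is midpoint concave and locally bounded below. So it has a supergradient $(-g,\gamma_Z,\gamma_H)$ at $(\eta,Z,H)$. The lower bound on $B$ forces $\gamma_Z,\gamma_H\ge0$.

For $\varepsilon>0$, choose $t>0$ and $C\ge0$ such that
$$(p-1)t^q=pt(\gamma_H+\varepsilon),\qquad C^p=pt\gamma_Z.$$
The supergradient inequality gives
$$W(g+\zeta,g-\zeta)\le pt\big[B+g\eta+\varepsilon H\big]-(p-1)t^qH-C^pZ,$$
where $B$ is evaluated at the fixed point. By (15), $C\ge K_{p,c}$. With $M=U_C(g+\zeta,g-\zeta)+C^pZ$, (15) and Young's inequality give
$$pt\big[B+g\eta+\varepsilon H\big]\ge M+(p-1)t^qH\ge pt\,M^{1/p}H^{1/q}.$$
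So $B+\varepsilon H$ is at least the infimum in (5). Let $\varepsilon\to0$. ∎

**Proof of Theorem 2(b).** Let $\mathcal H=\mathbb R$. Lemma 8 with $U=U_C$, together with the minimality of $\mathbb B_{p,c}$, gives "$\le$" in (5). Lemma 9 gives "$\ge$".

Now let $c=0$ and let $\mathcal H$ be arbitrary. On $\mathbb R^2$, both $V_C$ and its least biconcave majorant are symmetric in $x$ and $y$. This excludes (T), where $U_{yy}<0$ almost everywhere while $U_{xx}=0$ on $\Sigma$. Uniqueness in (S) then gives $\lambda=\mu$ and $\alpha=\beta$.

Put $\gamma=2\alpha-1\ge p-1$. Then $U_C=\lambda^p\mathbf u(f,g)$ for $|g|>\gamma|f|$, and $U_C=V_C$ otherwise. These formulas define a $C^1$ majorant of $V_C$ on $\mathcal H^2$. Tangency and (14) give
$$C^p=\frac{(p-1)\gamma^{p-1}}{\gamma-p+2}\ge(p-1)\gamma^{p-2}.$$
Hence, where $|g|\le\gamma|f|$, the second derivative of $V_C$ in an admissible direction is at most
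$$p\big((p-1)|g|^{p-2}-C^p|f|^{p-2}\big)|\dot f|^2\le0.$$
So Lemma 8 applies and gives "$\le$". For "$\ge$", apply Lemma 9 to $(r,s,Z,H)\mapsto\mathbb B_{p,0}(re_1,se_2,Z,H)$, where $e_1,e_2$ are unit vectors parallel to $\zeta,\eta$. ∎

**Proof of Theorem 1.**

(a) By Theorem 2(c), together with (3), (4) and (12), the function $\mathbb B=\mathbb B_{p,c}$ satisfies (II) and (6) for all $p$ and $c$. This gives existence.

For necessity when $p>2$ and $c\ge0$, restrict to a line in $\mathcal H$ and use Lemma 9. The other cases follow from (3), (4) and (12).

(b) By conditioning on finite sub-$\sigma$-algebras and approximating, we may assume that the filtration is finite and $\dim\mathcal H<\infty$.

Let $w$ and $w+\Delta$ be interior points of $\mathcal D$, and let $\gamma$ be a supergradient of $\mathbb B$ at $w$. By (II), the function
$$t\mapsto\mathbb B(w+t\Delta)+t^2|\Delta\zeta||\Delta\eta|$$
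is concave on $[0,1]$. Here $\Delta\zeta$ and $\Delta\eta$ are the first two components of $\Delta$. Hence
$$\mathbb B(w+\Delta)+|\Delta\zeta||\Delta\eta|\le\mathbb B(w)+\gamma\cdot\Delta.$$
Apply this along the martingale
$$w_k=\big(f_k,\ h_k,\ \mathbb E(|f_n|^p\mid\mathcal F_k)+\varepsilon,\ \mathbb E(|h_n|^q\mid\mathcal F_k)+\varepsilon\big).$$
Taking expectations and summing gives
$$\mathbb E\,\mathbb B(w_n)+\mathbb E\sum_{k=1}^n|df_k||dh_k|\le\mathbb E\,\mathbb B(w_0).$$
Use the lower bound in (6) on the left and the upper bound on the right. Hölder's inequality and $\varepsilon\to0$ give the first claim.

The second claim follows by duality, since $\mathbb E\langle g_n,h_n\rangle=\sum_k\mathbb E\langle dg_k,dh_k\rangle$.

(c) By scaling, assume $[a,b]=[c-1,c+1]$. Part (b) gives $C_{p,a,b}\le K_{p,c}$.

Conversely, for real $\varphi,\psi$ the expression in (1) equals $\int(T\varphi)\psi$. Here $T$ multiplies the mean by $c$, and each Haar coefficient by a suitable one of $c\pm1$. This is a transform of the dyadic martingale of $\varphi$ by a predictable sequence in $[a,b]$.

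So $\mathbb B_{p,c}\le C_{p,a,b}Z^{1/p}H^{1/q}$ for $\mathcal H=\mathbb R$. Part (a) now gives $C_{p,a,b}\ge K_{p,c}$. ∎

## 7. Exact norms of Fourier multipliers

This section uses two external results. Neither is needed for Theorems 1 and 2.

- Bañuelos and Osękowski [3] proved the following. If $A$ is a real symmetric $d\times d$ matrix with least and greatest eigenvalues $a<b$, then the multiplier $\langle A\xi,\xi\rangle/|\xi|^2$ has norm $C_{p,a,b}$ on $L^p(\mathbb R^d)$.
- The recent solution of Iwaniec's conjecture [1, Corollary 2] shows that $-\mathbf u$ is quasiconvex. In particular, $\int_{\mathbb C}\mathbf u(\bar\partial\psi,\partial\psi)\le0$ for $p>2$ and $\psi\in C_c^\infty(\mathbb C;\mathbb C)$.

Let $\mathcal S$ be the Beurling–Ahlfors transform, defined by $\mathcal S\bar\partial=\partial$. It is proved in [1] that $\|\mathcal S\|_{p\to p}=p^*-1$.

**Corollary 10.** Let $1<p<\infty$.

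(a) For $A$ as above, the multiplier $\langle A\xi,\xi\rangle/|\xi|^2$ has $L^p$ norm $\frac{b-a}2K_{p,(a+b)/(b-a)}$.

(b) For every $c\in\mathbb C$, the norm of $\mathcal S+cI$ on $L^p(\mathbb C;\mathbb C)$ is $K_{p,|c|}$.

*Proof.* Part (a) follows from [3] and Theorem 1(c).

For (b), conjugation by rotations multiplies $\mathcal S$ by arbitrary unimodular constants, so we may assume $c\ge0$. By duality, Plancherel's theorem and (12), we may also assume $p>2$.

Average $\mathcal S+cI$ with its conjugate under the reflection $\xi_2\mapsto-\xi_2$. The result has symbol $((c+1)\xi_1^2+(c-1)\xi_2^2)/|\xi|^2$. So (a) gives the lower bound.

For the upper bound, let $K=K_{p,c}$ and $(\lambda,\mu)\in\Lambda_K$. Given $\varphi\in C_c^\infty(\mathbb C;\mathbb C)$, put $x=\partial_1\varphi$ and $y=-i\partial_2\varphi$. Then $f=\bar\partial\varphi$ and $g=\partial\varphi$. Set $\psi(t_1,t_2)=\varphi(\lambda t_1,\mu t_2)$. Proposition 7 with $\mathcal H=\mathbb C$ gives
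$$\int\Big(|\partial\varphi+c\bar\partial\varphi|^p-K^p|\bar\partial\varphi|^p\Big)\le\int u_{\lambda,\mu}(x,y)=\lambda\mu\int\mathbf u(\bar\partial\psi,\partial\psi)\le0.$$
The functions $\bar\partial\varphi$ are dense in $L^p$, so $\|\mathcal S+cI\|_{p\to p}\le K$. ∎
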